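# Sharp Length Thresholds for Linear Size Optimal $q$-ary Constant-Weight Codes and Constant-Composition Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chee, Dau, Ling and Ling proved that constant-composition codes of weight $w$ and distance $2w-1$ meet the Johnson bound at all sufficiently large lengths, and that $q$-ary constant-weight codes do so under a divisibility condition. We locate the length at which this begins to within a factor $1+O(w^{-1/20})$, uniformly in the alphabet size and the composition, and with no divisibility condition.

For each fixed alphabet and all sufficiently large weights, we determine the size of an optimal code of either kind exactly, at every length. In particular, a lower bound of Chee and Zhang on the threshold length is exact for all but finitely many compositions over each alphabet.

**Index Terms:** affine planes, constant-composition codes, constant-weight codes, graph decompositions, Johnson bound, packings.

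## I. Introduction

An $(n,d,w)_q$-code is a set of vectors in $\mathbb Z_q^n$, each with exactly $w$ nonzero entries, at pairwise Hamming distance at least $d$. Let $\overline w=[\![w_1,\dots,w_{q-1}]\!]$, where $w_1\ge\dots\ge w_{q-1}\ge1$ and $\sum w_i=w$. If each nonzero symbol $i$ occurs $w_i$ times in every codeword, the code is an $(n,d,\overline w)_q$-code. The largest sizes of such codes are denoted $A_q(n,d,w)$ and $A_q(n,d,\overline w)$. Throughout, $q\ge3$, $w\ge2$ and $r=q-1$. Constants implied by $O(\cdot)$ are absolute.

Among the distances at which these sizes grow linearly with $n$, only $d=2w-1$ is nontrivial [1]. A code of weight $w$ has this distance precisely when

- **(C1)** the supports of two codewords share at most one coordinate, and
- **(C2)** no nonzero symbol occurs twice in the same coordinate.

Condition (C2) gives the Johnson bounds
$$A_q(n,2w-1,\overline w)\le\lfloor n/w_1\rfloor,\qquad A_q(n,2w-1,w)\le\lfloor rn/w\rfloor .$$
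Let $N_{\rm ccc}(\overline w)$ and $N_{\rm cwc}(q,w)$ be the least $n_0$ such that the first, respectively the second, bound is attained for all $n\ge n_0$.

### A. Problem Status and Contribution

The main theorems of Chee, Dau, Ling and Ling [1] state that both bounds are attained for large $n$, the second provided that $w\mid rn$. Their construction gives $N_{\rm ccc}(\overline w)\le4w_1(w-1)^2+1$, and they ask for the gap between their upper and lower bounds to be closed. For constant-weight codes, they need a length of order $q^2w^3$ in general, and of order $qw^2$ when $w\mid n$.

Put
$$\lambda=\lceil w/w_1\rceil,\qquad s=\lambda w_1-w,\qquad u=w_1-s,\qquad \mu=\lambda(\lambda-1)u+(\lambda-1)(\lambda-2)s .$$
Chee and Zhang [2] proved that $N_{\rm ccc}(\overline w)$ is at least
$$L_{\rm ccc}=(\mu+1)w_1-\lfloor 2s/\lambda\rfloor ,$$
and that equality holds when $\lambda\le3$, with finitely many possible exceptions. We know of no later improvement for $\lambda\ge4$.

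Optimal sizes at all lengths are known for ternary codes [3], [4] and for constant weight three [5]. The nearly regular linear hypergraphs of Austhof and English [6] remove the condition $w\mid rn$ when $q$ and $w$ are fixed and $n$ is large. In the same regime, Liu and Shangguan [7] treated all odd distances asymptotically, and Wang, Li and Shi [8] extended the constant-weight theorem of [1] to all odd distances. These last three papers do not locate the threshold.

Our results involve two more quantities. The first is
$$L_{\rm cwc}=\max\left\{r(w-1)+1,\ \left\lceil \frac{w((r-1)w+1)}{r}\right\rceil\right\}.$$
The first term gives the maximum when $r\ge w$, and the second when $r\le w$. Next, for $M\ge1$ write
$$M-1=(k-1)w+a,\qquad 0\le a<w, \tag{1}$$
and define
$$\nu(M,w)=\left\lceil\frac{M((k+1)w-a)}{k(k+1)}\right\rceil+\theta .$$
Here $\theta=1$ if $a=0$, $k\ge2$ and $Mw\equiv-1\pmod k$, and $\theta=0$ otherwise.

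**Main Theorem 1.**

(i) *For every composition $\overline w$,*
$$L_{\rm ccc}\le N_{\rm ccc}(\overline w)\le(1+O(w^{-1/20}))L_{\rm ccc}.$$

(ii) *Let $w$ be sufficiently large in terms of $\lambda$. An $(n,2w-1,\overline w)_q$-code of size $M$ exists if and only if*
$$n\ge\begin{cases}\nu(M,w),&\text{if }M\le\mu,\\ Mw_1,&\text{if }M>\mu.\end{cases}$$
*In particular, $N_{\rm ccc}(\overline w)=L_{\rm ccc}$.*

**Main Theorem 2.**

(i) *For all $q$ and $w$, with $h=\max\{r,w\}$,*
$$L_{\rm cwc}\le N_{\rm cwc}(q,w)\le(1+O(h^{-1/20}))L_{\rm cwc}.$$

(ii) *Let $w$ be sufficiently large in terms of $q$. An $(n,2w-1,w)_q$-code of size $M$ exists if and only if*
$$n\ge\begin{cases}\nu(M,w),&\text{if }M\le(r-1)w+1,\\ Mw/r,&\text{otherwise.}\end{cases}$$
*In particular, $N_{\rm cwc}(q,w)$ equals $L_{\rm cwc}+1$ if $w(w-1)\equiv1\pmod r$, and $L_{\rm cwc}$ otherwise.*

(iii) *Let $q$ be sufficiently large in terms of $w$. Then $N_{\rm cwc}(q,w)$ equals $L_{\rm cwc}$ if $w\mid r(r-1)$, and $L_{\rm cwc}+1$ otherwise.*

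Since $\lambda\le q-1$, the two parts (ii) settle distance $2w-1$ over each alphabet, apart from finitely many weights.

The error terms in the two parts (i) cannot be dropped. If $\overline w=[\![1,\dots,1]\!]$, or if $r=w$, the lower bound is $w^2-w+1$. A code meeting the Johnson bound at that length yields a projective plane of order $w-1$, and infinitely many orders are excluded by the Bruck–Ryser theorem [9].

## II. Codes and Packings

A *packing* is a finite set of *points* with a family of subsets, called *blocks*, such that two points lie together in at most one block. Empty blocks and repeated singletons are allowed. The *degree* of a point is the number of blocks containing it. A *flag* is an incident point–block pair. The *leave* is the graph of pairs contained in no block.

We use two standard facts. The first follows from total unimodularity. The second follows from König's edge-coloring theorem, after splitting each vertex of $X$ into $m$ vertices of degree $K$.

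**Lemma 2.1.** *Consider a bipartite graph with sides $X$ and $Y$.*

(a) *Given edge weights in $[0,1]$, there is a set of edges in which the degree of each vertex is its total weight rounded up or down.*

(b) *Suppose all degrees in $X$ equal $mK$ and all degrees in $Y$ are at most $K$. Then the edges can be colored with $K$ colors so that each color occurs $m$ times at each vertex of $X$ and at most once at each vertex of $Y$.*

As in [2], we regard codewords as points and coordinates as blocks. A code with $M$ codewords satisfying (C1) and (C2) is then a packing on $M$ points whose flags carry nonzero symbols, distinct within each block. Since points and blocks can be interchanged, the next lemma follows at once.

**Lemma 2.2.** *The following are equivalent:*

1. *an $(n,2w-1,w)_q$-code of size $M$ exists;*
2. *there is a packing with $M$ points of degree $w$ and $n$ blocks of size at most $r$;*
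3. *there is a packing with $n$ points of degree at most $r$ and $M$ blocks of size $w$.*

For constant-composition codes, the symbols can also be assigned after the packing has been built.

**Lemma 2.3.** *Let $u\le u'\le w_1$. Suppose a packing has $M$ points and $n$ blocks of size at most $\lambda$. Suppose every point lies in exactly $(\lambda-1)w_1+u'$ blocks, at most $\lambda u'$ of which have size $\lambda$. Then an $(n,2w-1,\overline w)_q$-code of size $M$ exists.*

*Proof.* Give weight $1/\lambda$ to the flags in blocks of size $\lambda$. Every degree is at least $\lambda u'$, so the other flags can be given weights in $[0,1/\lambda]$ that bring the total at each point to $u'$. Lemma 2.1(a) selects $u'$ flags at each point, exactly one in each block of size $\lambda$, and at most one in every other block.

At each point, give the symbol $\lambda$ to $u$ selected flags and delete the other selected flags. Assign the symbols $1,\dots,\lambda-1$ to the unselected flags by Lemma 2.1(b). The resulting code has composition $(w_1,\dots,w_1,u,0,\dots,0)$.

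This composition majorizes $\overline w$. Hence $\overline w$ is reached from it by steps that move one unit from a part to a smaller part. To carry out one step, let the symbols $i$ and $j$ occur $c_i>c_j$ times in each codeword. Give weight $1-1/(c_i-c_j)$ to flags with symbol $i$, and weight $1/(c_i-c_j)$ to flags with symbol $j$. Each point has total weight $c_i-1$, and a block containing both symbols has total weight $1$. Apply Lemma 2.1(a), and relabel the selected flags $i$ and the other weighted flags $j$. This preserves (C1) and (C2). ∎

Apart from the term $\theta$, the next bound is Johnson's second bound [10].

**Lemma 2.4.** *A packing with $M$ points of degree $w$ has at least $\nu(M,w)$ blocks.*

*Proof.* Let the block sizes be $N_1,\dots,N_n$. Then $\sum N_i=Mw$ and $\sum N_i(N_i-1)\le M(M-1)$. With $k$ and $a$ as in (1),
$$0\le\sum(N_i-k)(N_i-k-1)\le k(k+1)n-M((k+1)w-a).$$
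It remains to exclude the case $a=0$, $k\ge2$, $kn=Mw+1$. In this case,
$$\sum(k-N_i)=1,\qquad \sum(N_i-k)(N_i-k+1)\le k-1, \tag{2}$$
and a point $x$ has degree $\sum_{B\ni x}(k-|B|)$ in the leave.

Suppose some block has size greater than $k$. Each of its points lies in a block of size less than $k$, and these blocks are distinct, so there are at least $k+1$ of them. The first relation in (2) gives $\sum_{N_i>k}(N_i-k)\ge k$, which contradicts the second.

So one block has size $k-1$ and all others have size $k$. The points of the small block have leave degree $1$, and all other points have leave degree $0$. An edge of the leave then lies inside a block, which is impossible. ∎

**Corollary 2.1.** $N_{\rm ccc}(\overline w)\ge L_{\rm ccc}$ *(as in [2]) and* $N_{\rm cwc}(q,w)\ge L_{\rm cwc}$.

*Proof.* We have $w=\lambda u+(\lambda-1)s$ and $\mu=(\lambda-2)w+\lambda u$. So for $M=\mu$, (1) gives $k=\lambda-1$ and $a=\lambda u-1\ge1$. Hence
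$$\nu(\mu,w)=\mu w_1+\left\lceil\frac{\mu}{\lambda(\lambda-1)}\right\rceil=L_{\rm ccc}.$$
At length $L_{\rm ccc}-1$ the Johnson bound equals $\mu$, and by Lemma 2.4 it is not attained.

For constant-weight codes, let $n=L_{\rm cwc}-1$ and $M=\lfloor rn/w\rfloor$. If $r<w$, then $M=(r-1)w$ and $\nu(M,w)=L_{\rm cwc}>n$. If $r\ge w$, then $n=r(w-1)\ge w$, so $Mw>(r-1)n$. In a code of size $M$, some coordinate would lie in $r$ supports, and these would cover $r(w-1)+1>n$ coordinates. ∎

## III. Packings with Prescribed Degrees

This section gives the constructions for the exact results. Decompositions of dense graphs have been used for packing numbers by Caro and Yuster [11], and for Zarankiewicz numbers by Chen, Horsley and Mammoliti [12]. Here we must control the number of blocks of each size through every point. We rely on two theorems.

**Theorem 3.1** (Hajnal and Szemerédi [13])**.** *If $k\mid N$, the vertex set of any $N$-vertex graph of minimum degree at least $(1-1/k)N$ can be partitioned into $k$-cliques.*

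**Theorem 3.2** (Glock, Kühn, Lo, Montgomery and Osthus [14, Corollary 1.6])**.** *Let $\kappa\ge2$ and $\eta=10^{-5}\kappa^{-3/2}$. Let $F$ be a $\rho$-regular graph, $\rho\ge2$, with chromatic number at most $\kappa$, and let $v$ be sufficiently large in terms of $F$. Suppose $G$ has $v$ vertices and minimum degree at least $(1-\eta)v$, all its degrees are divisible by $\rho$, and $|E(F)|$ divides $|E(G)|$. Then $G$ decomposes into copies of $F$.*

It is essential below that $\eta$ depends on $F$ only through $\kappa$.

**Definition 3.1.** A function $g:X\to\mathbb Z_{\ge0}$ is *$C$-level* if $g\equiv0$, or if $\sum_x|g(x)-c|\le C$ for some integer $c\ge1$, called its *level*.

**Proposition 3.1.** *Fix $\kappa\ge2$ and $C\ge1$, and let $v=|X|$ be sufficiently large. Let $H$ be a graph on $X$ with at most $C$ edges. For $i=1,2$, let $2\le k_i\le\kappa$ and let $g_i:X\to\mathbb Z$ satisfy $k_i\mid\sum_xg_i(x)$. Put*
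$$g_0=v-1-\deg_H-(k_1-1)g_1-(k_2-1)g_2 .$$
*If $g_0,g_1,g_2$ are $C$-level, then there is a packing $\mathcal B_1\sqcup\mathcal B_2$ on $X$ that covers no edge of $H$, in which the blocks of $\mathcal B_i$ have size $k_i$ and each $x$ lies in $g_i(x)$ blocks of $\mathcal B_i$.*

*Proof.* Put $k_0=2$, and note that $\sum g_0(x)$ is even. We decompose the complement of $H$ into cliques of types $i=0,1,2$. Those of type $i$ will have size $k_i$ and cover each $x$ exactly $g_i(x)$ times. Discarding type $0$ then proves the proposition.

Choose an integer $T$ large in terms of $\kappa$ and $C$, and let $v$ be large in terms of $T$. Choose a multiple $m$ of $(\kappa!)^{6T}$ with $v/(2T)\le m\le v/T$. If $g_i\equiv0$, put $t_i=0$. Otherwise $g_i$ has a level $c_i<v$, and we put
$$t_i=\max\{0,\lfloor(c_i-C-1)/m\rfloor\}\le2T .$$
The function $f_i=g_i-mt_i$ is $C$-level, is at most $m+2C$, and has sum divisible by $k_i$.

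*Step 1: realizing the $f_i$.* We choose edge-disjoint cliques avoiding $H$, so that $x$ lies in $f_i(x)$ cliques of type $i$. Call an edge *used* if it lies in $H$ or in a chosen clique. Throughout this step, the number of used edges at any vertex is at most $C+3\kappa(m+2C)<\eta v-1$.

Treat the types in turn. Suppose $f_i\not\equiv0$ has level $c$, and let $Z=\{x:f_i(x)\ne c\}$, so that $|Z|\le C$. For each $x\in Z$, choose $f_i(x)$ cliques through $x$ whose other vertices lie outside $Z$, taking no vertex outside $Z$ twice. At most $\kappa C(m+2C)\le\eta v$ vertices outside $Z$ are taken. The cliques can be built greedily, since at most $C+\eta v+\kappa\eta v<v$ vertices are unavailable at any time.

Order $X\setminus Z$ with the vertices just taken at the end, and repeat this ordering periodically. An initial segment of the resulting sequence contains each vertex exactly as often as it still has to be covered. Its length is a multiple of $k_i$, and is at least $v/2$ because $c\ge1$.

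Cut this segment into intervals whose lengths are multiples of $k_i$ between $v/4$ and $3v/4$. No interval repeats a vertex. On an interval of length $N$, the unused edges form a graph of minimum degree at least $N-\eta v\ge(1-1/k_i)N$. Applying Theorem 3.1 to the intervals in turn gives the required cliques.

*Step 2: the remaining graph.* The unused edges form a regular graph $G$ of degree $m\rho\ge(1-\eta)v$, where $\rho=\sum_i(k_i-1)t_i$.

Let $F$ be the Cartesian product of $t_0$ copies of $K_{k_0}$, $t_1$ copies of $K_{k_1}$ and $t_2$ copies of $K_{k_2}$. It is $\rho$-regular, and summing coordinates modulo $\kappa$ colors it properly. Its order divides $m$, so $|E(G)|/|E(F)|=vm/|V(F)|$ is an integer. There are only finitely many possibilities for $F$, so Theorem 3.2 decomposes $G$ into copies of $F$.

Every vertex lies in $m$ of these copies. The lines in the coordinate directions decompose $F$ into cliques, with $t_i$ cliques of type $i$ through each vertex. In total, $x$ lies in $f_i(x)+mt_i=g_i(x)$ cliques of type $i$. ∎

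In every application, $C$ is bounded in terms of $\kappa$. We take $g_2\equiv0$ and $H$ empty unless stated otherwise, and write $1_Z$ for the indicator function of $Z$.

We now show that Lemma 2.4 is tight. The elementary case $k=1$ is known; see [3], [15].

**Proposition 3.2.** *Let $k$ and $a$ be given by (1), and let $w$ be sufficiently large in terms of $k$. There is a packing with $M$ points of degree $w$ and $\nu(M,w)$ blocks of size at most $k+1$, in which each point lies in at most $a$ blocks of size $k+1$.*

*Proof.* Put $n=\nu(M,w)$. If $k=1$, take all pairs, together with $w-a$ singletons at each point. Now let $k\ge2$, so that $M>w$ is large.

*Case $a\ge1$.* The number $k(k+1)n-M((k+1)w-a)$ equals $k(k+1)n-2kMw+M(M-1)$, so it is even. It is nonnegative and less than $k(k+1)$. Let $Z$ be a set of this many points, and let $H$ be a perfect matching on $Z$. Take
$$k_1=k+1,\quad g_1=a-1_Z,\qquad k_2=k,\quad g_2=w-a+1_Z .$$
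Then $g_0\equiv0$, $\sum g_1=(k+1)(Mw-kn)$ and $\sum g_2=k((k+1)n-Mw)$. Proposition 3.1 gives the packing, with $n$ blocks.

*Case $a=0$.* Put $j=kn-Mw$. By the definition of $\theta$, we have $0\le j\le k+1$ and $j\ne1$. Take $j$ disjoint blocks of size $k-1$, with union $Z$. The number $|Z|=k(k-1)n-M(M-1)$ is even and $j\neq1$, so $Z$ has a perfect matching with no edge inside one of these blocks.

Let $H$ consist of this matching and the pairs inside the $j$ blocks. Take $k_1=k$ and $g_1=w-1_Z$. Then $g_0\equiv0$ and $\sum g_1=k(n-j)$, so Proposition 3.1 supplies the other $n-j$ blocks. ∎

## IV. Packings from Affine Planes

The constructions in this section allow the block size to grow. By Baker, Harman and Pintz [16], $[x-x^{0.525},x]$ contains a prime for all large $x$. Hence every $x\ge2$ has primes within $O(x^{0.525})$ on both sides.

**Definition 4.1.** An *equitable $(v,k,b)$-packing* has $v$ points and $b$ blocks of size $k$, and all its degrees equal $\lfloor kb/v\rfloor$ or $\lceil kb/v\rceil$.

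Consider the affine plane over $\mathbb F_p$, with $p$ prime. Call a set of points *stacked* if it consists of some vertical lines and part of one more. Call a set of nonvertical lines *stacked* if it consists of some parallel classes and part of one more. The next proof combines the max-flow min-cut theorem with a form of the expander mixing lemma (see [17]).

**Lemma 4.1.** *Let $X$ be a stacked set of $v$ points and $Y$ a stacked set of $b$ lines. Let $k$ be a positive integer with $b(v/p-k)\ge6p^2$. Then one can choose a $k$-subset of $X$ on each line of $Y$ so as to obtain an equitable $(v,k,b)$-packing.*

*Proof.* Let $A$ be the incidence matrix of all $p^2$ points and all $p^2$ nonvertical lines, and let $J$ be the all-one matrix. Then $(A-J/p)(A-J/p)^{\mathsf T}=pI-D$, where $D$ is block diagonal with $p\times p$ all-one blocks. So the $X\times Y$ submatrix $W$ of $A-J/p$ has operator norm at most $\sqrt p$. Since $X$ and $Y$ are stacked, all row and column sums of $W$ lie in $[-1,1]$.

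Let $S\subseteq X$ and $T\subseteq Y$ have sizes $\sigma v$ and $\tau b$, and let $e(S,T)$ count the incidences between them. Put $P=\sigma\tau$ and $Q=(1-\sigma)(1-\tau)$. Then
$$\begin{aligned}e(S,T)-\frac{vb}{p}P&=(1_S-\sigma\mathbf 1)^{\mathsf T}W(1_T-\tau\mathbf 1)\\&\quad+\sigma\mathbf 1^{\mathsf T}W1_T+\tau1_S^{\mathsf T}W\mathbf 1-\sigma\tau\mathbf 1^{\mathsf T}W\mathbf 1 .\end{aligned}$$
The first term on the right has absolute value at most $\sqrt{pvbPQ}$. Each of the other three has absolute value at most $p^2P$, since $v,b\le p^2$.

Put $E=vb/p-4p^2$. The hypothesis gives $E\ge kb$ and $E\ge vb/(3p)$. Thus $\sqrt{pvbPQ}\le2\sqrt{p^2P\cdot EQ}\le p^2P+EQ$, and
$$e(S,T)\ge(E+p^2)P-p^2P-EQ=E(\sigma+\tau-1). \tag{3}$$

Join a source to each point with capacity $E/v$, each point to its lines with capacity $1$, and each line to a sink with capacity $E/b$. By (3), every cut has capacity at least $E$, so there is a flow of value $E$. Scaling it by $kb/E$ gives weights in $[0,1]$ on the incidences, with total $kb/v$ at each point and $k$ at each line. Now apply Lemma 2.1(a). ∎

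**Corollary 4.1.** *There is an absolute constant $C_1$ with the following property. If $2\le k\le h$, $|kb-hv|<k$ and*
$$v\ge(1+C_1h^{-0.475})\frac{(k+6)^2h}{k},$$
*then an equitable $(v,k,b)$-packing exists.*

*Proof.* We have $b\ge v$ and $b\ge h^2$. Let $p$ be the least prime with $p^2\ge b$, so that $p/\sqrt b=1+O(h^{-0.475})$. Since $v^2/b\ge(kv/h)(1-1/b)$, a large enough $C_1$ ensures $v/\sqrt b\ge(k+6)(p/\sqrt b)^3$. Hence $vb/p\ge(k+6)p^2\ge kb+6p^2$, and Lemma 4.1 applies. ∎

Corollary 4.1 loses a factor $1+O(1/k)$. For small $k$ we first build large blocks and then break them up, a standard device in design theory.

**Lemma 4.2.** *If $2\le k\le K^{1/4}$, there is a packing on $K$ points with $t$ blocks of size $k$, where $tk(k-1)=(1-O(K^{-1/3}))K^2$.*

*Proof.* Fix $k$. For any $K\ge1$, let $K\phi(K)$ be the least number of pairs left uncovered by a packing on $K$ points with blocks of size $k$. If $K<2k^2$, then $\phi(K)\le k^2$.

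Otherwise, let $p$ be the largest prime with $p\le K/k$. Then $p\ge k$ by Bertrand's postulate. Take $k$ vertical lines of the affine plane of order $p$, and use their intersections with the nonvertical lines as blocks. Put an optimal packing on each of the $k$ vertical lines, and add $K-kp$ isolated points. This gives
$$\phi(K)\le\phi(p)+O\big(k(K/k)^{0.525}\big).$$
Iterating and summing a geometric series gives $\phi(K)=O(k^2+k^{0.475}K^{0.525})$. For $k\le K^{1/4}$, this is $O(K^{2/3})$. ∎

**Proposition 4.1.** *Let $v$ be sufficiently large and put $\gamma=v^{-1/20}$. For $i=1,2$, let $2\le k_i\le v^{1/20}$, and suppose $\beta_i=b_ik_i(k_i-1)/v^2$ is either $0$ or at least $\gamma$. If $\beta_1+\beta_2\le1-\gamma$, then some packing on $v$ points is the disjoint union of an equitable $(v,k_1,b_1)$-packing and an equitable $(v,k_2,b_2)$-packing.*

*Proof.* Put $K=\lceil v^{1/5}\rceil$ and $\varepsilon=v^{-1/15}=o(\gamma)$. Choose a prime $p$ with
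$$(1+\varepsilon)K\le v/p\le(1+2\varepsilon)K,$$
and let $X$ be a stacked set of $v$ points in the plane of order $p$. Ignore any index $i$ with $b_i=0$.

Lemma 4.2 gives a packing $\mathcal D_i$ on $\{1,\dots,K\}$ with $t_i$ blocks of size $k_i$, where $t_ik_i(k_i-1)=(1-O(\varepsilon))K^2$. Since $vt_i\le vK^2=o(\varepsilon p^2)$, we can write
$$b_i=vm_it_i+b_i',\qquad \varepsilon p^2\le b_i'\le2\varepsilon p^2,$$
with $m_i$ an integer. Then $vm_i=(\beta_i+O(\varepsilon))p^2$. Therefore
$$\sum_i(vm_i+b_i')\le(1-\gamma+O(\varepsilon))p^2\le p^2-4p .$$
So we can choose pairwise disjoint stacked sets of lines $Y_i$ and $Y_i'$, of sizes $vm_i$ and $b_i'$.

For large $v$,
$$vm_i(v/p-K)\ge\tfrac12\gamma\varepsilon Kp^2\ge6p^2,\qquad b_i'(v/p-k_i)\ge\tfrac12\varepsilon Kp^2\ge6p^2 .$$
Lemma 4.1 thus gives an equitable $(v,k_i,b_i')$-packing on the lines of $Y_i'$. It also gives $vm_i$ blocks of size $K$ on the lines of $Y_i$, with every point in exactly $m_iK$ of them.

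Color the flags of these large blocks by Lemma 2.1(b). This identifies each large block with $\{1,\dots,K\}$, in such a way that each point receives each label $m_i$ times. Replace each large block by the corresponding copy of $\mathcal D_i$. We obtain $vm_it_i$ blocks of size $k_i$, with every point in exactly $m_it_ik_i$ of them. Together with the blocks on $Y_i'$, they form an equitable $(v,k_i,b_i)$-packing. Blocks on distinct lines share at most one point, so the union over $i$ is a packing. ∎

## V. Proofs of the Main Theorems

The lower bounds on the thresholds are Corollary 2.1. The necessity of the conditions in the two parts (ii) follows from Lemma 2.4 and the Johnson bounds. A code can be lengthened by appending zeros, so it suffices to construct codes of the least lengths claimed.

### A. Proof of Main Theorem 1

*Part (ii).* Let $M\le\mu=(\lambda-2)w+\lambda u$. In (1), either $k\le\lambda-2$, or $k=\lambda-1$ and $a<\lambda u$. In both cases the packing of Proposition 3.2 satisfies Lemma 2.3 with $u'=u$.

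Now let $M>\mu$. By Lemma 2.3, it suffices to find a packing on $M$ points in which each point lies in $\lambda u$ blocks of size $\lambda$ and $(\lambda-1)s$ blocks of size $\lambda-1$. Such a packing has $Mu+Ms=Mw_1$ blocks.

- If $\lambda=2$, then $\mu=2u$. Take a $2u$-regular graph on $M$ vertices, with $s$ singletons at each point. This works for every $w$.
- If $\lambda\ge3$, then $M>\mu\ge w$ is large. Apply Proposition 3.1 with $k_1=\lambda$, $g_1\equiv\lambda u$, $k_2=\lambda-1$ and $g_2\equiv(\lambda-1)s$. Here $g_0\equiv M-1-\mu\ge0$.

Since $\nu(\mu,w)=L_{\rm ccc}>\mu w_1$, the Johnson bound is attained for all $n\ge L_{\rm ccc}$.

*Part (i).* For $\lambda=2$, the argument above gives $N_{\rm ccc}(\overline w)=L_{\rm ccc}$ for every $w$, as is known [2]. Let $\lambda\ge3$.

Apply Corollary 4.1 with $(k,h,v,b)=(\lambda,\lambda w_1,M,Mw_1)$, followed by Lemma 2.3 with $u'=w_1$. This gives a code of size $M$ and length $Mw_1$ whenever
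$$M\ge(1+C_1w^{-0.475})(\lambda+6)^2w_1 . \tag{4}$$
In particular, the threshold is always finite, and we may assume that $w$ is large.

Put $\delta=w^{-1/20}$, and let $C$ be a large absolute constant. As $L_{\rm ccc}>\mu w_1$ and $\mu\ge w$, it suffices to construct a code of size $M$ and length $Mw_1$ for every $M\ge(1+C\delta)\mu$.

Since $\mu\ge(\lambda-1)(\lambda-2)w_1$, condition (4) holds if $\lambda\ge w^{1/20}$. It also holds if $M\ge41(\lambda-1)(\lambda-2)w_1$. Assume that neither is the case, and put
$$t=\left\lceil\frac{\delta M}{(\lambda-1)(\lambda-2)}\right\rceil\le41\delta w_1+1\le w_1 .$$
Let $s'=s-t$ if $s\ge2t$, and $s'=0$ otherwise. Put $u'=w_1-s'$. Then $u'\ge\max\{u,t\}$, and $s'$ is $0$ or at least $t$.

Take $v=M$, $(k_1,b_1)=(\lambda,Mu')$ and $(k_2,b_2)=(\lambda-1,Ms')$ in Proposition 4.1. Since $M\ge w$, we have $\lambda\le M^{1/20}$ and $\gamma\le\delta$. Each nonzero $\beta_i$ is at least $\delta$, and
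$$\beta_1+\beta_2=\frac{\mu+2(\lambda-1)(s-s')}{M}\le\frac{\mu+4(\lambda-1)t}{M}\le\frac{\mu}{M}+5\delta\le1-\delta .$$
We obtain a packing with $Mw_1$ blocks, in which each point lies in $\lambda u'$ blocks of size $\lambda$ and $(\lambda-1)s'$ blocks of size $\lambda-1$. Lemma 2.3 gives the code. ∎

### B. Proof of Main Theorem 2

*Part (ii).* Put $M_0=(r-1)w+1$. If $M\le M_0$, then in (1) either $k\le r-1$, or $k=r$ and $a=0$. The packing of Proposition 3.2 therefore has blocks of size at most $r$, and Lemma 2.2 applies.

If $M>M_0$, put $n=\lceil Mw/r\rceil$ and $j=rn-Mw<r$. Take $j$ disjoint blocks of size $r-1$, with union $Z$, and let $H$ consist of the pairs inside them. With $k_1=r$ and $g_1=w-1_Z$, we have
$$\sum g_1=r(n-j),\qquad g_0=M-M_0+1_Z .$$
Proposition 3.1 supplies $n-j$ blocks of size $r$, and Lemma 2.2 applies again.

Finally, $\nu(M_0,w)=L_{\rm cwc}+\theta$, where $\theta=1$ exactly when $w(w-1)\equiv1\pmod r$. The Johnson bound is at least $M_0$ for $n\ge L_{\rm cwc}$, and equals $M_0$ at $n=L_{\rm cwc}$. The value of $N_{\rm cwc}(q,w)$ follows.

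*Part (iii).* Here $L_{\rm cwc}=r(w-1)+1$. Let $n=L_{\rm cwc}+z$ with $z\ge0$, and put $M=\lfloor rn/w\rfloor$ and $j=rn-Mw<w$. On a set of $n$ points, choose a $j$-subset $Z$, and take $k_1=w$ and $g_1=r-1_Z$. Then $\sum g_1=Mw$ and $g_0=z+(w-1)1_Z$. If $z\ge1$ or $j=0$, Proposition 3.1 and Lemma 2.2 give a code of size $M$.

When $z=0$, we have $j=0$ exactly when $w\mid r(r-1)$. Suppose that $z=0$, $j\ge1$, and the packing in Lemma 2.2(3) exists. A point $x$ has leave degree $(w-1)(r-\deg x)$, and $\sum_x(r-\deg x)=j$. So the leave has between $1$ and $w-1$ nonisolated vertices, each of degree at least $w-1$. This is impossible.

*Part (i).* Put $k=\min\{r,w\}$ and $\delta=h^{-1/20}$. We claim that, for a large absolute constant $C$, an equitable $(v,k,b)$-packing exists whenever
$$|kb-hv|<k\quad\text{and}\quad v\ge(1+C\delta)(k-1)h .$$
Corollary 4.1 proves this if $h$ is bounded or $k\ge h^{1/20}$. For large $h$, it also proves it if $v\ge17kh$. In the remaining case,
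$$\frac{bk(k-1)}{v^2}=\frac{(k-1)h}{v}+O(k^2/v^2)$$
lies between $1/35$ and $1-\delta$. Since $v\ge h$, Proposition 4.1 applies with $b_2=0$. This proves the claim.

Now let $n\ge(1+C\delta)L_{\rm cwc}$ and $M=\lfloor rn/w\rfloor$.

- If $r\ge w$, apply the claim with $(v,b)=(n,M)$. All degrees are at most $r$, so Lemma 2.2(3) holds.
- If $r<w$, then $M\ge(1+C\delta)(r-1)w$. Apply the claim with $(v,b)=(M,\lceil Mw/r\rceil)$. There are at most $n$ blocks, and all degrees are at least $w$. After deleting surplus flags and adding empty blocks, Lemma 2.2(2) holds.

In both cases a code of size $M$ and length $n$ exists. ∎

## VI. Conclusion

The length from which codes of distance $2w-1$ meet the Johnson bound is now known asymptotically, uniformly in all parameters. Over each alphabet, optimal sizes are known exactly at all lengths, apart from finitely many weights. An exact threshold formula for all parameters would have to take account of which projective planes exist.

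Two quantitative questions remain. The exponent $1/20$ has not been optimized, and (4) already improves it to $0.475$ when $\lambda\ge w^{0.475}$. Also, we obtain no explicit bound on how large $w$ or $q$ must be in the exact results, because these depend on Theorem 3.2.
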